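\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pp}{{\mathbb P}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\begin{document}

\title{Minimal three-divisible sets of cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\subset\pp^3$ be a complex surface of degree $d$ with at most rational double points. A non-empty set of cusps of $Y$ is three-divisible if it is the branch locus of a cyclic triple cover. The least possible size of such a set was found by Tan for $d\le5$ and by Barth and Rams for $d=6$. We find it in every degree: it is $d(2d-3)/3$, $2(d-1)^2/3$ or $(d-1)(d-2)$, according as $d\equiv0$, $1$ or $2$ modulo $3$. In the first two cases, for $d\ge7$, we also give the equations of the extremal surfaces and the next size that occurs. For a prime $p\ge5$ and $d\ge 8p$, we obtain the corresponding bound for $p$-divisible sets of $A_{p-1}$ points, which is sharp when $d\equiv0$ or $1$ modulo $p$.
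\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Y\subset\pp^3$ be a complex surface of degree $d$ with at most rational double points. A {\it cusp} of $Y$ is a singularity of type $A_2$. A non-empty set of cusps is {\it three-divisible} if there is a cyclic triple cover of $Y$ branched exactly at these points. Such sets are the supports of the non-zero words of a ternary code attached to $Y$, and the basic problem is to know how small they can be. Write $n(d)$ for the least size of a three-divisible set on a surface of degree $d$.

Tan \cite{Tan} treated the degrees $3$, $4$ and $5$, where $n(d)$ is $3$, $6$ and $12$. Barth and Rams \cite{BR1} proved that $n(6)=18$ and found the equations of the extremal surfaces in these degrees. They also gave constructions in higher degree \cite{BR2}. As far as we know, no value of $n(d)$ has been determined for $d\ge7$; see \cite{Cat} for a recent account of these codes.

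In this paper we solve the problem in all degrees. We prove that
\begin{equation}\label{main}
n(d)=\begin{cases}
d(2d-3)/3 & \text{if } d\equiv0\pmod 3,\\
2(d-1)^2/3 & \text{if } d\equiv1\pmod 3,\\
(d-1)(d-2) & \text{if } d\equiv2\pmod 3.
\end{cases}
\end{equation}
For $d\le6$ these are the known values, and for $d\ge7$ the formula is part of Theorem \ref{cusps}. The residue of $d$ affects even the leading term, and $n(d)$ is not monotone: for $d=7,\dots,13$ it equals $24,42,45,54,90,84,96$.

The argument of \cite{BR1} uses Riemann--Roch to produce cubic surfaces having contact with $Y$, and this does not work in large degree. Instead we pass to a general plane section $C$, on which the cover defines a torsion line bundle $\eta$. The number of cusps bounds the total amount by which the Hilbert function of $\eta$ falls short of that of $\oo_C$. This reduction is made in section \ref{prelim}. In section \ref{curves} we control the shortfall by means of Macaulay's theorem and a bound on the degree of the second generator of the module of sections of $\eta$.

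There are then two possibilities. In the first, studied in section \ref{two planes}, the bundle $\eta$ comes from a pair of lines. This can happen only for $d\equiv0,1$, and for a small set of cusps the lines are the traces of two fixed planes. In the second, studied in section \ref{three}, there are at least $d(d-3)$ cusps. Thus for $d\equiv0,1$ we obtain the equations of the extremal surfaces, and a gap of about $d^2/3$ above the minimum. In section \ref{primes} we replace $3$ by a prime $p\ge5$. There we assume $d\ge8p$, and we find the exact minimum when $d\equiv0,1\pmod p$ and a lower bound otherwise (Theorem \ref{all primes}).

The interest of the problem comes from the use of codes to bound the number of singular points, which goes back to Beauville's work on nodal quintics \cite{Be}. The minimal size of a three-divisible set plays this role for cuspidal quintics in \cite{Tan}, \cite{BoR} and \cite{BRR}. The analogous problem for even sets of nodes was studied by Endra\ss\ \cite{En}, who settled it for $d\le8$ and $d=10$ and proposed a formula in general. We do not treat the prime $2$ here.

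The last section lists some questions that remain open.

\section{Preliminaries}\label{prelim}

We work over $\cc$, and $p$ is always an odd prime. Let $R=\cc[x_0,x_1,x_2]$. For a zero-dimensional scheme $Z\subset\pp^2$ we denote by $h_Z$ the Hilbert function of $R/I_Z$, and we set $\Delta h_Z(t)=h_Z(t)-h_Z(t-1)$. Recall that $h_Z$ increases strictly until it reaches $\deg Z$. We first collect the results on growth that will be used.

\begin{thm}\label{growth}
Let $Z\subset\pp^2$ be a zero-dimensional scheme, not necessarily reduced, and let $\alpha$ be the initial degree of $I_Z$.
\begin{itemize}
\item[(i)] (Macaulay) $\Delta h_Z(t+1)\le\Delta h_Z(t)$ for all $t\ge\alpha-1$.
\item[(ii)] (Davis) If $\Delta h_Z(t)=\Delta h_Z(t+1)=k$ with $1\le k\le t$, then the forms in $[I_Z]_t$ and $[I_Z]_{t+1}$ have a common factor of degree $k$.
\end{itemize}
\end{thm}

\begin{proof}
For (i), apply \cite[Theorem 4.2.10]{BH} to an artinian reduction of $R/I_Z$. For (ii), see \cite{Davis} or \cite[Theorem 5.1]{Mi}.
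\end{proof}

\begin{cor}\label{line}
If $\Delta h_Z(t)=\Delta h_Z(t+1)=1$ with $t\ge1$, then some line meets $Z$ in a scheme of degree at least $t+2$.
\end{cor}

\begin{proof}
Let $\ell$ be the common linear factor, and let $Z'$ be defined by $I_Z:\ell$. Then $h_Z(i)=i+1+h_{Z'}(i-1)$ for $i=t,t+1$. Hence $\Delta h_{Z'}(t)=0$, and $\deg Z'=h_{Z'}(t)\le\deg Z-(t+2)$.
\end{proof}

\begin{thm}[\cite{HLX}]\label{kneser}
Let $K\subset E$ be a finite separable field extension, let $V,V'\subset E$ be non-zero $K$-subspaces, and let $VV'$ be the span of their products. Then $K'=\{v\in E: vVV'\subset VV'\}$ is an intermediate field, and
\[
\dim_K VV'\ge\dim_KV+\dim_KV'-[K':K].
\]
\end{thm}

Now let $Y\subset\pp^3$ be a surface of degree $d\ge3$ with at most rational double points. Let $\pi:X\to Y$ be its minimal resolution and put $\oo_X(1)=\pi^*\oo_Y(1)$. Then $\omega_X=\oo_X(d-4)$ and $\chi(\oo_X(t))=\chi(\oo_Y(t))$.

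Over a point of type $A_{p-1}$ lies a chain $E_1,\dots,E_{p-1}$ of $(-2)$-curves. For $1\le j\le p-1$ put
\[
\Lambda_j=\sum_{i=1}^{p-1}\min(i,j)\,\bigl(p-\max(i,j)\bigr)E_i .
\]
Then $\Lambda_j\cdot E_i=-p\,\delta_{ij}$, so $\Lambda_j\cdot\Lambda_j=-pj(p-j)$. Also $\Lambda_j\equiv-j\sum_i iE_i\pmod p$.

\begin{defn}\label{divisible}
A non-empty set $W=\{P_1,\dots,P_n\}$ of $A_{p-1}$ points of $Y$ is {\it $p$-divisible} if there are indices $j_\nu$ and a line bundle $\LL$ on $X$ with
\[
\LL^{\otimes p}\cong\oo_X\Bigl(\sum_{\nu=1}^n\Lambda_{\nu,j_\nu}\Bigr),
\]
where $\Lambda_{\nu,j}$ is the divisor $\Lambda_j$ over $P_\nu$.
\end{defn}

For $p=3$ the two divisors are $2E_1+E_2$ and $E_1+2E_2$, and this is the definition of \cite{Tan} and \cite{BR1}. In this case $n=-\frac32\LL\cdot\LL$. Since $\LL\cdot\LL$ is even by Riemann--Roch, $n$ is a multiple of $3$.

In general, for $1\le k\le p-1$, a twist $\LL_k$ of $\LL^{\otimes k}$ by an exceptional divisor satisfies the definition with $kj_\nu$ (modulo $p$) in place of $j_\nu$. Therefore
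\begin{equation}\label{sum}
-\frac12\sum_{k=1}^{p-1}\LL_k\cdot\LL_k=n\sum_{j=1}^{p-1}\frac{j(p-j)}{2p}=\frac{p^2-1}{12}\,n .
\end{equation}

Let $C$ be a general plane section of $Y$. It is a smooth plane curve, which we also regard as a curve on $X$. Put $\eta=\LL|_C$, so that $\LL_k|_C=\eta^k$ and $\eta^p\cong\oo_C$. The cyclic cover of $X$ defined by $\LL$ is irreducible, because its branch divisor has a coefficient prime to $p$. By Bertini's theorem the preimage of $C$ is irreducible, so {\it $\eta$ is non-trivial}.

\begin{defn}
Let $\eta$ be a line bundle of degree $0$ on a smooth plane curve $C$ of degree $d$. For $-1\le j\le d-2$ set
\[
\eps_\eta(j)=\binom{j+2}{2}-h^0(\eta(j)).
\]
The {\it deficiency} of $\eta$ is $D(\eta)=\sum_{j=0}^{d-3}\eps_\eta(j)$.
\end{defn}

In this range $\binom{j+2}2=h^0(\oo_C(j))$. Since $\omega_C=\oo_C(d-3)$, Riemann--Roch gives
\begin{equation}\label{duality}
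\eps_\eta(j)=\eps_{\eta^{-1}}(d-3-j),\qquad D(\eta)=D(\eta^{-1}).
\end{equation}

The link between $Y$ and $C$ is obtained by summing over a plane section, as in Castelnuovo's method (compare \cite{Ha}).

\begin{prop}\label{link}
Let $\LL$ and $\eta$ be as above, and let $0\le r\le(d-2)/2$. Assume that $\LL(r-1)$ and $\LL^{-1}(r-1)$ have no non-zero sections, which is always true for $r=0$. Then
\[
-\frac12\LL\cdot\LL\ \ge\ D(\eta)+\sum_{j=0}^{r-1}\bigl(h^0(\eta(j))+h^0(\eta^{-1}(j))\bigr).
\]
The same holds for each pair $\LL_k$, $\eta^k$. In particular,
\begin{equation}\label{basic}
\frac{p^2-1}{12}\,n\ \ge\ \sum_{k=1}^{p-1}D(\eta^k).
\end{equation}
\end{prop}

\begin{proof}
For $r=0$ the two bundles have negative degree on the nef curve $C$, so they have no sections. In general, Serre duality and repeated restriction to $C$ give
\[
\chi(\LL(r-1))\le h^0(\LL^{-1}(d-3-r))\le\sum_{j=r}^{d-3-r}h^0(\eta^{-1}(j)).
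\]
By Riemann--Roch, the left side equals $\frac12\LL\cdot\LL+\chi(\oo_Y(r-1))$, and
\[
\chi(\oo_Y(r-1))=\binom{r+2}3+\binom{d-r}3=\sum_{j=0}^{r-1}\binom{j+2}2+\sum_{j=0}^{d-3-r}\binom{j+2}2.
\]
Hence
\[
-\frac12\LL\cdot\LL\ge2\sum_{j=0}^{r-1}\binom{j+2}2+\sum_{j=r}^{d-3-r}\eps_{\eta^{-1}}(j).
\]
By (\ref{duality}), the last sum is $D(\eta)-\sum_{j=0}^{r-1}(\eps_\eta(j)+\eps_{\eta^{-1}}(j))$. This proves the first assertion. Taking $r=0$ and using (\ref{sum}), we get (\ref{basic}).
\end{proof}

\section{The Hilbert function of a torsion bundle}\label{curves}

This section concerns plane curves only. Our setting is the following.
\begin{equation}\label{setting}
\begin{array}{l}
\hbox{\it $C\subset\pp^2$ is a smooth curve of degree $d\ge7$, and $\eta$ is}\\
\hbox{\it a non-trivial line bundle on $C$ with $\eta^p\cong\oo_C$.}
\end{array}
\end{equation}
Every section of $\oo_C(t)$ is the restriction of a form, and this form is unique if $t<d$. We write $\dv(G)$ for the divisor cut on $C$ by a form $G$.

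\begin{notn}
Let $a$ be the least integer with $H^0(\eta(a))\ne0$, and fix a non-zero section $s$ of $\eta(a)$. Let $a'\ge a$ be the least integer such that $H^0(\eta(a'))\neq R_{a'-a}\cdot s$. It exists because $s$ has zeros. Define $b$, $s^*$ and $b'$ in the same way for $\eta^{-1}$, and put
\[
\sigma=\sigma(\eta)=a+b.
\]
\end{notn}

We have $a,b\ge1$ because $\eta$ is non-trivial. We have $a,b\le(d-1)/2$ because $\chi(\eta^{\pm1}(j))>0$ for $j>(d-3)/2$. In particular $\sigma\le d-1$. The section $s^{p-1}$ shows that $b\le(p-1)a$, so $\sigma\le pa$. Finally, for $0\le j\le d-2$ with $j<a'$,
\begin{equation}\label{initial}
\eps_\eta(j)=\dim R_j-\dim R_{j-a}\ \ge\ \begin{cases}j+1&\text{always,}\\ 2j+1&\text{if }a\ge2.\end{cases}
\end{equation}

\begin{lem}\label{concave}
The function $\eps_\eta$ is positive and increasing on $[0,a-1]$. It is positive and concave on $[a-1,d-2-b]$.
\end{lem}

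\begin{proof}
The first assertion is clear. Regard $Z^*=\dv(s^*)$ as a subscheme of $\pp^2$. For $t<d$ we have $[I_{Z^*}]_t\cong H^0(\eta(t-b))$. So $I_{Z^*}$ has initial degree $\sigma$, and
\[
\eps_\eta(j)-\eps_\eta(j-1)=\Delta h_{Z^*}(j+b)-b\qquad\text{for }0\le j\le d-2-b.
\]
Concavity now follows from Theorem \ref{growth} (i). By (\ref{duality}), the values at the two ends of the interval are $\binom{a+1}2$ and $\binom{b+1}2$, and both are positive.
\end{proof}

Lemma \ref{concave} does not use the torsion. The next result does, and it shows that (\ref{initial}) holds on a long interval.

\begin{prop}\label{second}
Under the assumptions (\ref{setting}):
\begin{itemize}
\item[(a)] $pa'+\sigma\ge d$ and $pb'+\sigma\ge d$. In particular $a',b'\ge d/(2p)$.
\item[(b)] $p(a'+b')+\sigma\ge2d$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $t\in H^0(\eta(a'))$ not a multiple of $s$. Let $G$ and $G_1$ be forms restricting to $ss^*$ and $ts^*$. Write $G=HQ$ and $G_1=HP$ with $P,Q$ coprime, and put $q=\deg Q\le\sigma$. Then $Qt=Ps$ on $C$, and $q\ge1$ by the choice of $t$. We claim that
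\begin{equation}\label{paq}
pa'+q\ge d.
\end{equation}

For $0\le i\le p$ let $T_i$ be a form restricting to $s^{p-i}t^i$. For $i<p$, the form $QT_{i+1}-PT_i$ vanishes on $C$ and has degree at most $pa'+q$. If (\ref{paq}) fails, all these forms are zero. Then $Q^pT_p=P^pT_0$, so $Q^p$ divides $T_0$. It follows that $\dv(Q)\le\dv(s)$, so $s/Q$ is a non-zero section of $\eta(a-q)$. This contradicts the minimality of $a$.

Thus (\ref{paq}) holds. Since $q\le\sigma\le pa\le pa'$, we get (a) for $a'$, and by symmetry for $b'$.

We turn to (b). If $a'+b'+\sigma\ge d$, then, since $a'+b'\ge\sigma$,
\[
p(a'+b')+\sigma\ge2(a'+b')+2\sigma\ge2d.
\]
So assume $a'+b'+\sigma<d$. Choose $t^*\in H^0(\eta^{-1}(b'))$ not a multiple of $s^*$, and let $G_2$ and $G_3$ be forms restricting to $t^*s$ and $tt^*$. The form $GG_3-G_1G_2$ vanishes on $C$ and has degree less than $d$, so it is zero. Hence $QG_3=PG_2$, and $Q$ divides $G_2$.

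It follows that the denominator of $G_2/G$ in lowest terms divides $H$, so its degree $q^*$ is at most $\sigma-q$. Applying (\ref{paq}) to $\eta^{-1}$ gives $pb'+q^*\ge d$. Adding this to (\ref{paq}), we obtain (b).
\end{proof}

We end the section with a formula for the case $a=1$. Here $Z=\dv(s)$ has degree $d$, and $[I_Z]_t\cong H^0(\eta^{-1}(t-1))$ for $t<d$. Hence $\eps_{\eta^{-1}}(t-1)=h_Z(t)-t-1$ for $1\le t\le d-2$, and
\begin{equation}\label{a=1}
D(\eta)=\binom{d-1}2-\sum_{t=1}^{d-2}\bigl(d-h_Z(t)\bigr).
\end{equation}

\section{The case $\sigma=2$: when two planes appear}\label{two planes}

In this section $d>2p$. We begin with the surfaces that will turn out to be extremal.

\begin{defn}\label{type}
Suppose that $d=pc+e$ with $e\in\{0,1\}$, and put
\[
N_p(d)=c(2d-3+e)=\begin{cases}d(2d-3)/p&\text{if }e=0,\\ 2(d-1)^2/p&\text{if }e=1.\end{cases}
\]
A surface is {\it of two-plane type} if it has an equation $F=0$ with
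\[
F=xyf+g^p\quad(e=0),\qquad\qquad F=xyf+yg^p+xg'^{\,p}\quad(e=1).
\]
Here $x,y$ are independent linear forms, $\deg g=\deg g'=c$ and $\deg f=d-2$.
\end{defn}

For $p=3$ and $e=0$ these surfaces are among those constructed in \cite[\S1.1]{BR2}.

\begin{prop}\label{examples}
A surface of two-plane type with isolated singularities has at most $N_p(d)$ singular points on $xy=0$. For general $f,g,g'$ it has exactly $N_p(d)$ singular points. These are of type $A_{p-1}$ and form a $p$-divisible set.
\end{prop}

\begin{proof}
Let $e=0$. At a point of the surface on $x=0$ we have $g=0$ and $dF=yf\,dx$, and similarly on $y=0$. So the singular points on $xy=0$ are the points of the three sets
\[
\{x=y=g=0\},\qquad\{x=g=f=0\},\qquad\{y=g=f=0\}.
\]
These sets are therefore finite, and by B\'ezout's theorem they contain at most $c+2c(d-2)=N_p(d)$ points.

Let $e=1$. At a point of the surface on $x=0$ we have $yg=0$ and $dF=(yf+g'^{\,p})\,dx+g^p\,dy$. So the singular points on $xy=0$ are the points of
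\[
\{x=g=yf+g'^{\,p}=0\},\qquad\{y=g'=xf+g^p=0\}.
\]
There are at most $2c(d-1)=N_p(d)$ of them.

Now let the forms be general. By Bertini's theorem the surface is smooth away from $xy=0$, and the intersections listed above are transversal and disjoint. At each of their points the surface has a local equation $uv=w^p$, in which $x/y$ is a unit times $u$, $u^{-1}$ or $u/v$.

The orders of $u$ and $v$ along the exceptional chain are $i$ and $p-i$. So over each singular point, the exceptional part of the divisor of $x/y$ on $X$ is congruent modulo $p$ to $\pm\sum iE_i$ or $2\sum iE_i$. As $p$ is odd, it is congruent to some $\Lambda_j$. The non-exceptional part of this principal divisor is divisible by $p$, as the equation shows. Hence the set is $p$-divisible.
\end{proof}

The factorization at the start of the next proof appears, for sextic surfaces and $p=3$, in \cite[\S2]{BR1}.

\begin{lem}\label{two lines}
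In the setting (\ref{setting}), assume that $\sigma(\eta)=2$ and $d>2p$. Then:
\begin{itemize}
\item[(a)] $s^p=\ell^{\,i}\ell'^{\,p-i}$ for independent linear forms $\ell,\ell'$ and some $0<i<p$;
\item[(b)] $d=pc+e$ with $e\in\{0,1\}$, and $\sigma(\eta^k)=2$ for $1\le k\le p-1$;
\item[(c)] $\displaystyle\sum_{k=1}^{p-1}D(\eta^k)\ge\frac{p^2-1}{12}\,N_p(d)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $T$, $T^*$ and $G$ be the forms restricting to $s^p$, $(s^*)^p$ and $ss^*$. Their degrees are $p$, $p$ and $2$. Since $2p<d$, we have $TT^*=G^p$ in $R$. The conic $G$ is reducible, because $T$ has odd degree. Moreover $T$ is not a power of a linear form, because $\eta$ is non-trivial. This gives (a).

By (a), $\dv(\ell)\equiv\dv(\ell')\pmod p$. Since $C$ is smooth, the common part of these two divisors is $eP$, where $P$ is the point $\ell=\ell'=0$ and $e\in\{0,1\}$. Therefore
\[
\dv(\ell)=pB+eP,\qquad\dv(\ell')=pB'+eP,
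\]
where $B$ and $B'$ are disjoint effective divisors of the same degree $c$. Thus $d=pc+e$.

Put $\theta=\oo_C(B-B')$. For $1\le k\le p-1$,
\[
Z_k=kB+(p-k)B'+eP
\]
is the divisor of a section of $\theta^k(1)$. As $\dv(s)=Z_i$, we have $\eta=\theta^i$. So $\eta$ and $\theta$ have the same powers, and (b) follows.

The line $\ell'=0$ meets $Z_k$ in the scheme $(p-k)B'+eP$, of degree $d-kc$. The residual scheme is $kB$, which has degree $kc$ and lies on the line $\ell=0$. The residual exact sequence gives, for $t\ge1$,
\[
d-h_{Z_k}(t)\le\max(0,kc-t)+\max(0,d-kc-1-t).
\]
By (\ref{a=1}),
\[
D(\theta^k)\ge\binom{d-1}2-\binom{kc}2-\binom{d-1-kc}2=kc(d-1-kc).
\]
Since $D(\theta^{p-k})=D(\theta^k)$, the sum in (c) is at least
\[
2\sum_{k=1}^{(p-1)/2}kc(d-1-kc)=\frac{p^2-1}{12}\,c\,(3d-3-pc)=\frac{p^2-1}{12}\,N_p(d).\qedhere
\]
\end{proof}

We now return to the surface and lift the two lines to planes.

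\begin{thm}\label{lift}
Let $W\subset Y$ be a $p$-divisible set of $n$ points, with $d>2p$. Assume that, on a general plane section, $\sigma(\eta^k)=2$ for some $1\le k\le p-1$. Then $d=pc+e$ with $e\in\{0,1\}$, and one of the following holds.
\begin{itemize}
\item[(a)] $Y$ is of two-plane type, $W$ is the set of its singular points on $xy=0$, and $n=N_p(d)$.
\item[(b)] $\displaystyle n\ge N_p(d)+\frac{4c(c^2-1)}{p+1}$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{two lines} and (\ref{basic}), we have $d=pc+e$ and $n\ge N_p(d)$, and $\sigma(\eta^k)=2$ for every $k$. Note that $c\ge2$, so $c\le(d-2)/2$.

\medskip
\noindent$\blacktriangleright$ Case 1. {\it None of the bundles $\LL_k^{\pm1}(c-1)$ has a non-zero section.} We apply Proposition \ref{link} with $r=c$. Since $h^0(\eta^{\pm k}(j))\ge\dim R_{j-1}=\binom{j+1}2$ for $0\le j<c$, we get
\[
-\tfrac12\LL_k\cdot\LL_k\ge D(\eta^k)+2\binom{c+1}3 .
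\]
Summing over $k$, and using (\ref{sum}) and Lemma \ref{two lines} (c), we obtain (b).

\medskip
\noindent$\blacktriangleright$ Case 2. {\it Some $\LL_k^{\pm1}(c-1)$ has a non-zero section $S$.} On the smooth locus of $Y$, the power $S^p$ is a section of $\oo_Y(p(c-1))$. As $Y$ is a normal hypersurface, it is the restriction of a form $\Phi$ of degree $p(c-1)<d$.

The numbers $h^0(\eta^k(j))$ are constant for the planes in a dense open set. So we may assume that the plane $\Pi$ of $C$ is general with respect to $\Phi$ too. We use the notation of section \ref{curves} for the bundle $\eta^{\pm k}$.

Proposition \ref{second} (a) gives $pa'\ge d-2>p(c-1)$. So $a'>c-1$, and $S|_C=Ms$ for some form $M$. By Lemma \ref{two lines} (a), and since $\deg\Phi<d$,
\[
\Phi|_\Pi=\ell^{\,i}\ell'^{\,p-i}M^p.
\]
By Bertini's theorem, distinct irreducible factors of $\Phi$ restrict to distinct irreducible forms on $\Pi$. Hence
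\[
\Phi=x^iy^{p-i}\Psi^p,
\]
where $x$ and $y$ are independent linear forms on $\pp^3$. The divisor of $\Phi$ on $Y$ is divisible by $p$. So the Weil divisors cut on $Y$ by $x$ and $y$ are congruent modulo $p$.

Let $F=0$ be an equation of $Y$, and let $N$ be the line $x=y=0$. The curves other than $N$ occur in the two plane sections with multiplicities divisible by $p$. Thus
\[
F|_{x=0}=y^\mu g^p,\qquad F|_{y=0}=x^{\mu'}g'^{\,p},
\]
where $\mu$ and $\mu'$ are the multiplicities of $N$. Comparing degrees gives $\mu\equiv\mu'\equiv e\pmod p$.

Suppose that $N\not\subset Y$. Then $\mu=\mu'=e=0$. After multiplying $g'$ by a $p$-th root of unity, $g$ and $g'$ agree on $N$. They are then the restrictions of a single form, again called $g$, and $F-g^p$ is divisible by $xy$.

Suppose that $N\subset Y$. Then $\min(\mu,\mu')=1$, because $Y$ is smooth at a general point of $N$. So $e=1$. Absorbing $p$-th powers into $g$ and $g'$, we may take $\mu=\mu'=1$. Then $F-yg^p-xg'^{\,p}$ is divisible by $xy$.

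In both cases $Y$ is of two-plane type. It remains to locate $W$. Suppose that a point $P_\nu\in W$ is not on $xy=0$. Near $\pi^{-1}(P_\nu)$, the divisor of the rational section $S/\Psi$ is then an integral combination of the curves $E_1,\dots,E_{p-1}$. It has the same intersection numbers with these curves as $\LL_k^{\pm1}$, so it equals $\pm\Lambda_j/p$ for some $j$. This is impossible, since $\Lambda_j/p$ is not integral.

Hence $W$ lies on $xy=0$. As $n\ge N_p(d)$, Proposition \ref{examples} gives (a).
\end{proof}

\section{The case $\sigma\ge3$: three-divisible sets}\label{three}

Throughout this section $p=3$. We will prove the following theorem, which contains (\ref{main}) for $d\ge7$.

\begin{thm}\label{cusps}
Let $Y\subset\pp^3$ be a surface of degree $d\ge7$ with at most rational double points, and let $W$ be a three-divisible set of $n$ cusps on $Y$.
\begin{itemize}
\item[(a)] If $n<d(d-3)$, then $d\equiv0$ or $1\pmod 3$ and $n=N_3(d)$. Moreover $Y$ is of two-plane type, and $W$ is the set of its singular points on $xy=0$.
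\item[(b)] If $n\ge d(d-3)$ and $3\nmid d$, then $n\ge(d-1)(d-2)$.
\item[(c)] The value $N_3(d)$ occurs for every $d\equiv0,1\pmod 3$. The value $d(d-3)$ occurs whenever $3\mid d$, and the value $(d-1)(d-2)$ occurs whenever $3\nmid d$.
\end{itemize}
\end{thm}

What is still missing is an estimate for the deficiency when $\sigma\ge3$.

\begin{prop}\label{large}
In the setting (\ref{setting}), let $p=3$ and $\sigma\ge3$. Then $D(\eta)\ge d(d-3)/3$.
\end{prop}

\begin{proof}
By (\ref{duality}) we may assume $a\le b$. Since $b\le2a$, there are two cases.

\medskip
\noindent$\blacktriangleright$ Case 1. {\it $a\ge2$.} Since $\sigma\le d-1$, we can choose integers $\alpha$ and $\beta$ with
\[
a\le\alpha\le a',\qquad b\le\beta\le b',\qquad\alpha+\beta=\min(a'+b',d-1).
\]
Proposition \ref{second} (b) gives $3(\alpha+\beta)+\sigma\ge2d$. By (\ref{initial}),
\[
\eps_\eta(\alpha-1)=a\alpha-\binom a2\ge2\alpha+a-3\ge3 .
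\]
Indeed, the difference in the first inequality is $(a-2)(\alpha-a)+\frac12(a-2)(a-3)$. In the same way, using (\ref{duality}), $\eps_\eta(d-2-\beta)\ge2\beta+b-3\ge3$. Since $\sigma\ge4$, the sum of these two values is at least
\[
2(\alpha+\beta)+\sigma-6\ge\frac{4d+\sigma-18}3\ge\frac{4d-14}3 .
\]

Put $\tau=\max\{3,(2d-7)/3\}$. By Lemma \ref{concave}, the mean of $\eps_\eta$ over the integers in $[\alpha-1,d-2-\beta]$ is at least $\tau$. Outside this interval, (\ref{initial}) gives $\eps_\eta(j)\ge2j+1$ for $0\le j<\alpha-1$, and $\eps_\eta(d-3-j)\ge2j+1$ for $0\le j<\beta-1$. For every $r\ge0$ we have
\[
\sum_{j=0}^{r-1}(\tau-2j-1)=r(\tau-r)\le\frac{\tau^2}4 .
\]
The sum defining $D(\eta)$ has $d-2$ terms, so
\[
D(\eta)\ge(d-2)\tau-\frac{\tau^2}2 .
\]
For $d=7$ the right side is $21/2>28/3$. For $d\ge8$ it is
\begin{equation}\label{case1}
\frac{(2d-7)(4d-5)}{18}=\frac{d(d-3)}3+\frac{2d^2-20d+35}{18}>\frac{d(d-3)}3 .
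\end{equation}

\medskip
\noindent$\blacktriangleright$ Case 2. {\it $a=1$ and $b=2$.} Let $Z=\dv(s)$, and let $T$ be the cubic with $\dv(T)=3Z$. Since $b=2$, no conic contains $Z$.

\medskip
\noindent\underline{Claim}: {\it every line meets $Z$ in a scheme of degree at most $(d+4)/3$.}

\medskip
Let $\ell$ be a linear form. If $\ell$ does not divide $T$, the degree in question is at most $3$. Otherwise write $T=\ell Q$. Then $\ell$ does not divide $Q$, since $T=\ell^2\ell'$ would imply $Z\le\dv(\ell\ell')$.

At a point of $C$, let $z$, $\lambda$ and $\kappa$ be the multiplicities of $Z$, $\dv(\ell)$ and $\dv(Q)$. From $3z=\lambda+\kappa$ we get
\[
\min(z,\lambda)\le\frac{\lambda+2\min(\lambda,\kappa)}3 .
\]
Now sum over $C$. The sum of the numbers $\min(\lambda,\kappa)$ is at most the degree of the scheme $\ell=Q=0$, which is $2$. The claim follows.

\medskip
Write $d=3t_0+r$ with $r\in\{1,2,3\}$. Proposition \ref{second} (a) gives $b'\ge(d-3)/3>t_0-1$. So for $1\le t\le t_0$ we have $\dim[I_Z]_t=\dim R_{t-3}$, that is, $h_Z(t)=3t$.

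By Theorem \ref{growth} (i), the remaining non-zero values of $\Delta h_Z$ form a non-increasing sequence with sum $r$. This sequence is not $(1,1)$ or $(1,1,1)$. Otherwise Corollary \ref{line} would give a line meeting $Z$ in degree at least $t_0+r+1\ge(d+7)/3$, contradicting the claim. So it is $(1)$, $(2)$, $(3)$ or $(2,1)$.

We have $\sum_{t=1}^{t_0}(d-3t)=(d-r)(d+r-3)/6$. For $r=1,2$, formula (\ref{a=1}) therefore gives
\[
D(\eta)=\binom{d-1}2-\frac{(d-1)(d-2)}6=\frac{(d-1)(d-2)}3,
\]
and for $r=3$ it gives
\[
D(\eta)\ge\binom{d-1}2-\frac{d(d-3)}6-1=\frac{d(d-3)}3 .\qedhere
\]
\end{proof}

For the existence of the larger values we use the constructions of Barth and Rams.

\begin{ex}[\cite{BR2}, \S\S1.1--1.3]\label{BRex}
Let $3\mid d$. For general forms $s_1,s_2,s_0$ of degrees $3$, $d-3$ and $d/3$, the singularities of the surface $s_1s_2=s_0^3$ form a three-divisible set of $d(d-3)$ cusps.

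Let $3\nmid d$, and write $d=3c+3-\rho$ with $\rho\in\{1,2\}$. Take general forms $w,u,v$ of degrees $\rho$, $1$ and $c$, and general forms $f_0,f_1,f_2$ of the appropriate degrees. Define $F$ by
\[
wF=(u^3+wf_1)(v^3+wf_2)-(uv+wf_0)^3.
\]
Then $F=0$ is a surface of degree $d$ whose singularities form a three-divisible set of $3c(d-\rho)=(d-1)(d-2)$ cusps.
\end{ex}

\begin{proof}[Proof of Theorem \ref{cusps}]
For $p=3$, inequality (\ref{basic}) reads $n\ge3D(\eta)$. If $n<d(d-3)$, then $\sigma(\eta)=2$ by Proposition \ref{large}. So Theorem \ref{lift} applies, with $d=3c+e$ and $c\ge2$.

The difference $d(d-3)-N_3(d)$ equals $3c(c-2)$ if $e=0$, and $3c(c-1)-2$ if $e=1$. In both cases it is at most $c(c^2-1)$. This excludes alternative (b) of Theorem \ref{lift}, and proves (a).

Part (b) holds because $n$ is a multiple of $3$, while $d(d-3)\equiv1\pmod3$ when $3\nmid d$. Part (c) follows from Proposition \ref{examples} and Example \ref{BRex}. Finally, $N_3(d)<d(d-3)$ for the degrees in question, so (\ref{main}) follows.
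\end{proof}

When $d\equiv2\pmod 3$, the minimal sets come from contact cubics, as they do for quintics in \cite{BR1}.

\begin{cor}\label{cubic}
In Theorem \ref{cusps}, assume that $d\equiv2\pmod3$, $d\ge11$ and $n=(d-1)(d-2)$. Then $\LL(1)$ or $\LL^{-1}(1)$ has a non-zero section. Its cube defines a cubic surface which meets $Y$ in three times a curve of degree $d$.
\end{cor}

\begin{proof}
We have $\sigma\ge3$ by Lemma \ref{two lines} (b). For $d\ge9$ the bound (\ref{case1}) exceeds $(d-1)(d-2)/3$. So we are in Case 2 of the proof of Proposition \ref{large}, where $D(\eta)=n/3$ and one of $\eta^{\pm1}(1)$ has a section. If neither of $\LL^{\pm1}(1)$ had a section, Proposition \ref{link} with $r=2$ would give $n/3>D(\eta)$.
\end{proof}

\section{Extending the bound to larger primes}\label{primes}

For large $p$ the interval on which (\ref{initial}) applies is short, and concavity alone is not enough. We make up for this by studying all the powers of $\eta$ together. The outcome is the following.

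\begin{thm}\label{all primes}
Let $p\ge5$ be a prime, and let $Y\subset\pp^3$ be a surface of degree $d\ge8p$ with at most rational double points. Let $W$ be a $p$-divisible set of $n$ points of type $A_{p-1}$ on $Y$.
\begin{itemize}
\item[(a)] If $d\equiv0$ or $1\pmod p$, then $n\ge N_p(d)$, and this bound is attained. If equality holds, then $Y$ is of two-plane type and $W$ is the set of its singular points on $xy=0$.
\item[(b)] For all other $d$, we have $n>d(2d-3)/p$.
\end{itemize}
In particular, $n\ge2(d-1)^2/p$ in all cases.
\end{thm}

In the setting (\ref{setting}), put
\[
U(j)=\sum_{k=1}^{p-1}\eps_{\eta^k}(j),\qquad u(j)=U(j)-U(j-1).
\]
By (\ref{duality}), we have $U(j)=U(d-3-j)$ and $u(d-2-j)=-u(j)$.

The next lemma is an inequality of Castelnuovo type for the \'etale cover defined by $\eta$. The idea of applying Theorem \ref{kneser} to the splitting type of a cover of $\pp^1$ is taken from \cite{Ve}.

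\begin{lem}\label{three terms}
If $i_1,i_2,i_3\ge0$ and $i_1+i_2+i_3=d-2$, then
\[
u(i_1)+u(i_2)+u(i_3)\ge p-1.
\]
\end{lem}

\begin{proof}
Let $\widetilde C\to C$ be the connected cyclic \'etale cover defined by $\eta$. Project $C$ from a general point of the plane, which we take to be $x_0=x_1=0$. The resulting map $C\to\pp^1$ is simply branched. Let $K\subset F\subset E$ be the function fields of $\pp^1$, $C$ and $\widetilde C$.

\medskip
\noindent\underline{Claim}: {\it an intermediate field $K\subset K'\subset E$ either equals $K$ or contains $F$.}

\medskip
A general fibre $\Omega$ of $\widetilde C\to\pp^1$ is the union of $d$ fibres $\Omega_1,\dots,\Omega_d$ of $\widetilde C\to C$. The monodromy group is transitive on $\Omega$, and it is generated by elements which exchange two of the $\Omega_i$ and fix all the other points. It induces the full symmetric group on the set of the $\Omega_i$. So, by conjugation, it contains such an element for every pair.

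The field $K'$ corresponds to an invariant partition of $\Omega$. If $K'$ does not contain $F$, some block $\Gamma$ of this partition meets two of the fibres, say $\Omega_1$ and $\Omega_2$. For $i>2$, an element exchanging $\Omega_2$ and $\Omega_i$ fixes a point of $\Gamma$, so it preserves $\Gamma$. Hence $\Gamma$ meets every $\Omega_i$. But then every generator fixes a point of $\Gamma$, and so preserves $\Gamma$. Thus $\Gamma=\Omega$ and $K'=K$, which proves the claim.

\medskip
For $0\le j\le d-2$, let $V_j\subset E$ be the $K$-span of $x_0^{-j}H^0(\oo_{\widetilde C}(j))$. The direct image of $\oo_{\widetilde C}$ on $\pp^1$ is a sum of line bundles, so
\[
\dim_KV_j=h^0(\oo_{\widetilde C}(j))-h^0(\oo_{\widetilde C}(j-1))=p(j+1)-u(j).
\]
The part of $V_{d-2}$ fixed by the Galois group of $E/F$ is spanned by the sections of $\oo_C(d-2)$. It has dimension $d-1<[F:K]$, so $V_{d-2}$ does not contain $F$.

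We have $1\in V_{i_1}V_{i_2}\subset V_{i_1+i_2}\subset V_{d-2}$. Hence the stabilizer of $V_{i_1}V_{i_2}$ lies in $V_{d-2}$, and by the claim it is $K$. Theorem \ref{kneser} now gives
\[
\dim V_{i_1+i_2}\ge\dim V_{i_1}+\dim V_{i_2}-1.
\]
This says that $u(i_1)+u(i_2)-u(i_1+i_2)\ge p-1$, and $-u(i_1+i_2)=u(i_3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all primes}]
If $\sigma(\eta^k)=2$ for some $k$, then Theorem \ref{lift} applies, and the bound in (a) is attained by Proposition \ref{examples}. Since $N_p(d)\le d(2d-3)/p$, it is enough to prove that $n>d(2d-3)/p$ under the following assumption.
\begin{equation}\label{assume}
\hbox{\it We have $\sigma(\eta^k)\ge3$ for $1\le k\le p-1$.}
\end{equation}

Let $m=\lceil d/(2p)\rceil$, so that $m-1<d/10$. By Proposition \ref{second} (a), formula (\ref{initial}) holds for every $\eta^k$ in all degrees less than $m$. By (\ref{assume}), at least one of $\eta^k$ and $\eta^{-k}$ has $a\ge2$. Hence
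\begin{equation}\label{low}
U(t)\ge\frac{p-1}2\,(3t+2)\qquad\text{for }0\le t\le m-1.
\end{equation}

Next we show that
\begin{equation}\label{mid}
U(t)\ge\tfrac12U(m-1)\qquad\text{for }m\le t\le2m-2.
\end{equation}
It suffices to prove this for each $\eps=\eps_{\eta^k}$, and we use Lemma \ref{concave}. If $t\le a-1$, then $\eps(t)\ge\eps(m-1)$. Otherwise put $t_1=\max(m-1,a-1)$ and $t_2=2t-t_1$. Then $t_2\le3m-3\le(d-3)/2\le d-2-b$. So
\[
\eps(t)\ge\tfrac12\bigl(\eps(t_1)+\eps(t_2)\bigr)\ge\tfrac12\eps(t_1)\ge\tfrac12\eps(m-1).
\]

Now sum Lemma \ref{three terms} over the $\binom{d-3m}2$ triples with $i_1,i_2,i_3\ge m$. By symmetry, the three terms contribute equally. For fixed $i_2$, the sum of the values $u(i_1)$ is $U(d-2-m-i_2)-U(m-1)$. Therefore
\begin{equation}\label{high}
\sum_{t=m}^{d-2-2m}U(t)\ge(d-1-3m)\,U(m-1)+\frac{p-1}3\binom{d-3m}2 .
\end{equation}

Since $U(t)=U(d-3-t)$, we have
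\[
\sum_{k=1}^{p-1}D(\eta^k)=2\sum_{t=0}^{m-1}U(t)+\sum_{t=m}^{2m-2}U(t)+\sum_{t=m}^{d-2-2m}U(t).
\]
Combining this with (\ref{basic}), (\ref{low}), (\ref{mid}) and (\ref{high}), we obtain
\begin{align*}
(p+1)\,n&\ge6m(3m+1)+3(m-1)(3m-1)\\
&\qquad+6(d-1-3m)(3m-1)+2(d-3m)(d-3m-1)\\
&=2d^2-8d+9+3m(2d-3m).
\end{align*}
The last expression increases with $m$ for $m\le d/3$, so we may replace $m$ by $d/(2p)$. This gives
\[
(p+1)\Bigl(n-\frac{d(2d-3)}p\Bigr)\ge d\Bigl(\frac dp\Bigl(1-\frac9{4p}\Bigr)-5+\frac3p\Bigr)+9\ge d\Bigl(3-\frac{15}p\Bigr)+9>0,
\]
where we used $d\ge8p$ and $p\ge5$.
\end{proof}

\section{Further questions}

We close with some problems that our arguments do not settle.

\begin{enumerate}
\item Does Theorem \ref{all primes} (a) hold without the assumption $d\ge8p$?

\item For $p\ge5$ and $d\not\equiv0,1\pmod p$, what is the least size of a $p$-divisible set? The case $p=3$ suggests that its leading term should be larger than $2d^2/p$.

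\item What is the minimal weight of the extended code of \cite{BR2}, in which the hyperplane class may enter the divisibility relation? For $3\mid d$, the surfaces $xf=g^3$ give words of weight $d(d-1)/3$.

\item Does Corollary \ref{cubic} hold for $d=8$? For $d\equiv2\pmod3$, do the surfaces with a minimal set form an irreducible family, as they do for $d=5$?
\end{enumerate}

\end{document}
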